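# Quadratic lower bounds for unambiguous grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unambiguous context-free grammars can be parsed in quadratic time, and this exponent has not been improved since the late 1960s. To our knowledge, no superlinear lower bound was known, even conditionally. We show that the exponent is optimal unless exhaustive search can be beaten. When the grammar $G$ is part of the input, we rule out time $|G|^{O(1)}n^{2-\varepsilon}$ under a satisfiability hypothesis for branching programs, which follows from the $k$-Orthogonal Vectors conjecture. We then rule out time $O(n^{2-\varepsilon})$ for a *fixed* unambiguous grammar, under the corresponding hypothesis for problems with unique witnesses. The latter holds if some injective function in uniform NC needs time $2^{(1-o(1))m}$ to invert on $m$-bit inputs. The same bounds apply to the preprocessing time for rigid annotated grammars, whose optimality was left open by Amarilli, Jachiet, Muñoz and Riveros.

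## 1 Introduction

One of the oldest algorithmic problems in computer science is parsing: we receive a context-free grammar (CFG) and a string of length $n$, and must decide whether the grammar derives the string. Its complexity is well understood at two extremes. Deterministic grammars are parsed in linear time [11]. General grammars are parsed in the time of matrix multiplication [16], which is optimal under a hypothesis on clique detection [1].

Between these extremes lie the *unambiguous* grammars, in which no string has two parse trees. Unambiguity is what one expects of the syntax of a programming language. In information extraction, it prevents duplicate answers [4, 13]. Earley [6] and Kasami and Torii [10] showed that such grammars can be parsed in time $O(n^2)$. Whether the exponent can be lowered has been open ever since.

This question arose again in the work of Amarilli, Jachiet, Muñoz and Riveros [4]. They enumerate the outputs of *rigid* annotated grammars after quadratic preprocessing, and observe that doing better would require a faster parser for unambiguous grammars. However, there was little evidence against such a parser. Inaba [9], writing in late 2026, reports knowing no unambiguous grammar for which a linear-time parser is lacking, and recalls Zimmerman's suggestion that one always exists.

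The obstacle to a lower bound is that a grammar must be unambiguous on *all* strings. A typical quadratic lower bound writes down two lists, and lets the grammar pick a matching pair of entries. Even if the strings that we write have only one matching pair, other strings will have several: it is enough to duplicate an entry. A CFG is too weak to check that its input was written honestly.

Our goal in this paper is to remove this obstacle. We use the fact that *two* parse trees can check much more than one. In our grammars, any two parse trees of the same string jointly verify a Turing machine computation. This computation certifies that they describe two different solutions of the same search problem. If the problem never has two solutions, then the grammar is unambiguous.

**Contributions.** Our first contribution is an unconditional reduction based on this idea (Sections 3–5). It turns a search over $m$-bit witnesses into the recognition of a string of length about $2^{m/2}$. The grammar is unambiguous whenever witnesses are unique (Theorem 7).

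Our second contribution is a lower bound in combined complexity (Section 6). Suppose that satisfiability of branching programs admits no exponential improvement over exhaustive search. Then unambiguous grammars cannot be parsed in time $|G|^{O(1)}n^{2-\varepsilon}$ (Theorem 8).

Our third contribution is the same bound in data complexity, i.e., for a fixed grammar over two letters (Theorem 9). Here we need a stronger hypothesis: exhaustive search must be optimal for problems whose witnesses are unique on all instances. Without any hypothesis, we show that subquadratic parsers would give faster inversion of every injective function computable in sublinear space (Corollary 10).

Our last contribution applies these bounds to rigid annotated grammars (Section 7). Routine proofs are given in the appendix.

**Related work.** The lower bounds of Lee [12] and of Abboud, Backurs and Vassilevska Williams [1] use ambiguous grammars, as does Ruzzo's bound for recognizing all prefixes [15]. The lower bound of [4] for unambiguous *annotated* grammars moves the ambiguity into the annotations, so it does not apply to unambiguous CFGs. On the algorithmic side, Inaba [9] parses every fixed unambiguous grammar in expected time $O(n^{1.5})$ on uniformly random strings. Our bounds concern the worst case.

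We borrow several ideas. Listing the two halves of an assignment is due to Williams [18], and basing lower bounds on branching programs to Abboud, Hansen, Vassilevska Williams and Williams [2]. Expressing computations as the intersection of two context-free languages is a classical tool for undecidability [7]. Section 4 is modeled on the special soundness of cut-and-choose protocols in cryptography, where answers to two different challenges reveal a witness.

## 2 Grammars and Programs

**Grammars and relations.** The size $|G|$ of a CFG is the total length of its rules, and $L(G)$ is its language. A language is *unambiguous* if it has an unambiguous CFG. We write $w^{\mathrm r}$ for the reversal of $w$.

We identify a binary relation $R$ on strings with the language $\{u\diamond v \mid (u,v)\in R\}$, where $\diamond$ is a reserved letter. If the letter $/$ does not occur in $R$, we let
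$$\mathrm{nest}(R)=\{(u_1/\cdots/u_k,\ v_k/\cdots/v_1)\mid k\ge1,\ (u_t,v_t)\in R\text{ for all }t\}.$$

**Lemma 1.** *Consider the operations of reversal, union, concatenation, star, substitution of a language for $\diamond$, and $\mathrm{nest}$. From unambiguous CFGs for the operands, we can build in linear time a CFG for the result, in which the parse trees of a string correspond bijectively to the ways of obtaining it from strings of the operands. In particular, reversal and $\mathrm{nest}$ preserve unambiguity.*

**Branching programs.** A *program* $P$ on $m\ge1$ Boolean variables is a sequence of nodes numbered $1,\dots,s$. Node $i$ is *accepting*, or *rejecting*, or a *query* $(k,e_0,e_1)$ with $1\le k\le m$ and $i<e_0,e_1\le s$. On input $z\in\{0,1\}^m$, the run starts at node 1, and a query moves to node $e_{z_k}$. The *solutions* of $P$ are the inputs whose run ends at an accepting node. Programs are encoded as binary strings, with $m$ in unary.

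A *family* is a polynomial-time function $d\mapsto P_d$ from a polynomial-time decidable set of binary strings, called *names*, to programs. Its *exponent* is the infimum of the $\gamma\geq 0$ such that, given a name $d$, we can decide whether $P_d$ has a solution in time $2^{\gamma m}|d|^{O(1)}$. Here $m$ is the number of variables of $P_d$. By exhaustive search, the exponent is at most 1. Throughout the paper, algorithms run on a word RAM and may be randomized with bounded error.

In the *universal* family, every program is named by its own encoding. A family is *unique* if each $P_d$ has at most one solution.

**Hypotheses.** Our lower bounds use one of the following assumptions.

**Hypothesis A.** *The universal family has exponent 1.*

**Hypothesis B.** *There are unique families with exponents arbitrarily close to 1.*

Hypothesis A follows from the randomized form of NC-SETH [2], since circuits of polylogarithmic depth have programs of quasipolynomial size. It also follows from the conjecture on *$k$-Orthogonal Vectors* ($k$-OV). This problem gives $k$ lists of $N$ vectors in $\{0,1\}^D$, and asks for one vector per list such that their coordinatewise product is zero. The conjecture excludes time $N^{k-\varepsilon}D^{O(1)}$ for all $k\ge2$ and $\varepsilon>0$.

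**Proposition 2.** *The $k$-OV conjecture implies Hypothesis A.*

We do not use ETH or SETH, whose refutation was announced in October 2026. That refutation is not known to affect $k$-OV [5]. Hypothesis B implies Hypothesis A, and we discuss it in Section 6.

**Problem statement.** We prove lower bounds for the following problem, which every parser solves.

> **Input:** An unambiguous CFG $G$ and a string $w$ of length $n$
>
> **Output:** Whether $w\in L(G)$

In *combined complexity*, both $G$ and $w$ are inputs, and nothing is required of the algorithm if $G$ is ambiguous. In *data complexity*, $G$ is fixed and the algorithm may depend on it arbitrarily.

## 3 Lists and Bridges

In this section, we show how a grammar can select one entry of a list, so that any two selections certify the part of the list between them. We first connect two consecutive entries, and then consider whole lists.

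**Bridges.** Between an entry $p$ and the next entry $q$, we write a computation that transforms $p$ into $q$. One language checks half of its steps and does not read $q$. Another checks the other half and does not read $p$.

**Lemma 3.** *Let $f$ be a partial function from $\Gamma^+$ to $\Gamma^+$ whose domain and values are computable in polynomial time. There are a fresh alphabet $\Delta$ and unambiguous languages $F\subseteq\Gamma^+\Delta^+$ and $B\subseteq\Delta^+\Gamma^+$ such that:*

*(a) If $p,q\in\Gamma^+$ and $z\in\Delta^+$ satisfy $pz\in F$ and $zq\in B$, then $f(p)$ is defined and equals $q$.*

*(b) Given $p$ in the domain of $f$, we can compute in polynomial time a string $z\in\Delta^+$, called the bridge of $p$, with $pz\in F$ and $zf(p)\in B$.*

**Lists.** A *list* is any string
$$p_1z_1p_2z_2\cdots z_{N-1}p_N\qquad\text{with } N\ge1,\ p_k\in\Gamma^+,\ z_k\in\Delta^+.$$
As the alphabets are disjoint, the string determines its *entries* $p_k$. An index $i$ is *selectable* if
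$$p_kz_k\in F\ \text{ for all }k<i,\qquad z_kp_{k+1}\in B\ \text{ for all }i\le k<N.$$
Thus, a selectable index is the same as a factorization into strings of $F$, followed by one entry, followed by strings of $B$. The selected entry takes part in no check, so a grammar remains free to compare it with something else.

**Lemma 4.** *If $i<i'$ are selectable in a list, then $f^{i'-i}(p_i)$ is defined and equals $p_{i'}$.*

*Proof.* Let $i\le k<i'$. As $i'$ is selectable, we have $p_kz_k\in F$. As $i$ is selectable, we have $z_kp_{k+1}\in B$. Lemma 3(a) gives $p_{k+1}=f(p_k)$. ∎

## 4 Challenges and Responses

Our grammar will select an entry in each of two lists and compare them. Lemma 4 is not yet sufficient, because two parse trees may differ in the first list and agree in the second. Their common entry is then uncertified, and could be a forgery that passes every comparison. In this section, we design a comparison that withstands such forgeries.

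**Evaluating programs.** We first evaluate a program on an input that is repeated many times. Let $\Gamma_1=\{\mathtt0,\mathtt1,\mathtt;\}$. A *tape* is a string $\mathrm{tape}(y,r)=(y^{\mathrm r}\,\mathtt;)^r$ with $y\in\{0,1\}^+$ and $r\ge1$. In this section, all programs have a query as their first node.

**Lemma 5.** *There are an alphabet $\Pi$, a polynomial-time encoding $Q\mapsto\mathrm{code}(Q)\in\Pi^+$ of programs, and an unambiguous relation $\mathrm{Eval}\subseteq\Pi^*\times\Gamma_1^*$ with the following property. If $(\mathrm{code}(Q),\mathrm{tape}(y,r))\in\mathrm{Eval}$, then $y$ is a solution of $Q$. The converse holds if $Q$ has at most $r$ nodes.*

The lemma promises nothing when the second component is not a tape. For instance, that string could give different values to a variable at different times.

**Tests.** Apply Lemma 3 to the identity function restricted to tapes, obtaining $\Delta_1$, $F_1$ and $B_1$. We define the relation
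$$\begin{aligned}T={}&\{(\mathtt0u,\ p\beta)\mid(u,p)\in\mathrm{Eval},\ \beta\in B_1\}\\ {}\cup{}&\{(\mathtt1u,\ \alpha p)\mid(u,p)\in\mathrm{Eval},\ \alpha\in F_1\}.\end{aligned}$$
The second component always has the form $pzp'$ with $p,p'\in\Gamma_1^*$ and $z\in\Delta_1^+$, and this factorization is unique. The leading bit of the first component says whether to run the program on $p$ or on $p'$. The other one is checked against $z$. The union is disjoint, so $T$ and $\mathrm{nest}(T)$ are unambiguous by Lemma 1.

Let $Q$ be a program on $h$ variables and let $x\in\{0,1\}^h$. The associated *challenge* has one test for each bit of $x$:
$$\mathrm{ch}(x,Q)=x_1\,\mathrm{code}(Q)\,/\cdots/\,x_h\,\mathrm{code}(Q).$$
A string $v$ *answers* a challenge $u$ if $(u,v)\in\mathrm{nest}(T)$. The *response* $\mathrm{re}(y,r)$ consists of $|y|$ copies of $pzp$ separated by slashes, where $p=\mathrm{tape}(y,r)$ and $z$ is the bridge of $p$.

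**Lemma 6.** *Let $Q,Q'$ be programs on $h$ variables, and let $x,x'\in\{0,1\}^h$.*

*(a) If $\mathrm{re}(y,r)$ answers $\mathrm{ch}(x,Q)$, then $y$ is a solution of $Q$. The converse holds if $Q$ has at most $r$ nodes.*

*(b) If $x\ne x'$ and an arbitrary string $v$ answers both $\mathrm{ch}(x,Q)$ and $\mathrm{ch}(x',Q')$, then $Q$ and $Q'$ have a common solution.*

*Proof.* For (a), each copy of $pzp$ satisfies both $pz\in F_1$ and $zp\in B_1$. Whatever its leading bit, a test therefore succeeds exactly when $(\mathrm{code}(Q),p)\in\mathrm{Eval}$. We conclude by Lemma 5, noting that a solution has length $h$ and so yields the right number of copies.

For (b), split $v$ at its slashes as $v_h/\cdots/v_1$. Choose $t$ with $x_t\ne x'_t$, say $x_t=0$ and $x'_t=1$, and write $v_t=pzp'$ as above. The two challenges give, respectively,
$$(\mathrm{code}(Q),p)\in\mathrm{Eval},\ \ zp'\in B_1\qquad\text{and}\qquad(\mathrm{code}(Q'),p')\in\mathrm{Eval},\ \ pz\in F_1.$$
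By Lemma 3(a), the strings $p$ and $p'$ are the same tape, say $\mathrm{tape}(y,r)$. By Lemma 5, $y$ is a solution of both programs. ∎

## 5 Hard Grammars

We now combine the two previous sections. We describe the grammar, prove that it is unambiguous, build the hard strings, and then state our main result (Theorem 7).

Fix a family $(P_d)$, and an unambiguous CFG $H$ over $\{0,1\}$ that specifies which names are allowed. We may assume that each $P_d$ starts with a query and has an even number $2h$ of variables. Indeed, we can add a useless query and at most one variable forced to 0, without changing the number of solutions. Let $s$ be the number of nodes of $P_d$. Both $h$ and $s$ depend on $d$.

For $x,y\in\{0,1\}^h$, let $P_d(x,\cdot)$ and $P_d(\cdot,y)$ be the programs on $h$ variables obtained by fixing the first or the second half of the input. Each query to a fixed variable becomes a query with two equal successors. These programs therefore have $s$ nodes and start with a query.

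**Items.** The *left items* and *right items* are the following strings, each made of three fields separated by the fresh letter "$:$".
$$\begin{aligned}\lambda(d,x)&=\ d\ :\ \mathrm{ch}(x,P_d(x,\cdot))\ :\ \mathrm{re}(x,s)^{\mathrm r},\\ \rho(d,y)&=\ \mathrm{ch}(y,P_d(\cdot,y))^{\mathrm r}\ :\ \mathrm{re}(y,s)\ :\ d.\end{aligned}$$
Let $\Gamma_2=\Pi\cup\Gamma_1\cup\Delta_1\cup\{/,:\}$ be their alphabet. Left items are exactly the items whose first field is binary, and right items are exactly those whose last field is binary. An item determines $d$. The leading bits of its tests determine $x$ or $y$.

Define $f_2$ to map $\lambda(d,x)$ to $\lambda(d,x+1)$ and $\rho(d,y)$ to $\rho(d,y+1)$, where $+1$ is the lexicographic successor in $\{0,1\}^h$. It is undefined when there is no successor, and on all strings that are not items. We can test in polynomial time whether a string is an item, by reading off its parameters, rebuilding the item and comparing. Thus, Lemma 3 applies to $f_2$ and gives $\Delta_2$, $F_2$ and $B_2$. From now on, lists are taken with respect to these objects.

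**The grammar.** Two entries match if each answers the challenge of the other. Formally, let
$$M=\{(d:u:v'^{\,\mathrm r},\ \ u'^{\,\mathrm r}:v:e)\mid d,e\in L(H),\ \ (u,v),(u',v')\in\mathrm{nest}(T)\}.$$
To obtain $M$, we substitute the reversal of $\mathrm{nest}(T)$, surrounded by colons, for the letter $\diamond$ of $\mathrm{nest}(T)$. We then add a colon and $L(H)$ on each side. The colons determine the decomposition, so Lemma 1 gives an unambiguous CFG for $M$.

Let $\S$ be a fresh letter. Substitute $B_2^*\,\S\,F_2^*$ for $\diamond$ in $M$, then add $F_2^*$ on the left and $B_2^*$ on the right. We define $G$ as the grammar that Lemma 1 builds for these operations. It consists of one copy of $H$ and of rules that depend only on the family.

Every string of $L(G)$ consists of two lists separated by $\S$. Call their entries $p_1,p_2,\dots$ and $q_1,q_2,\dots$. By Lemma 1, the parse trees of such a string correspond bijectively to its *valid pairs*. These are the pairs $(i,j)$ such that $i$ is selectable in the first list, $j$ is selectable in the second, and $(p_i,q_j)\in M$.

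**Unambiguity.** Assume that $P_d$ has at most one solution for every name $d\in L(H)$. Suppose that some string has two distinct valid pairs $(i,j)$ and $(i',j')$. We assume nothing else about this string.

If $i\ne i'$, then Lemma 4 shows that $p_i$ and $p_{i'}$ are items, one of which is obtained from the other by iterating $f_2$. By the definition of $M$, their first fields belong to $L(H)$, so they are left items. Hence
$$p_i=\lambda(d,x),\quad p_{i'}=\lambda(d,x')\qquad\text{for a name }d\in L(H)\text{ and }x\ne x'.\tag{1}$$
In the same way, if $j\ne j'$, then
$$q_j=\rho(e,y),\quad q_{j'}=\rho(e,y')\qquad\text{for a name }e\in L(H)\text{ and }y\ne y'.\tag{2}$$
There are three cases.

- If $i\ne i'$ and $j=j'$, then (1) holds. The middle field of $q_j$ answers both $\mathrm{ch}(x,P_d(x,\cdot))$ and $\mathrm{ch}(x',P_d(x',\cdot))$. By Lemma 6(b), these two programs have a common solution $y$. Then $xy$ and $x'y$ are distinct solutions of $P_d$.

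- If $i=i'$ and $j\ne j'$, then (2) holds. The reversal of the last field of $p_i$ answers both $\mathrm{ch}(y,P_e(\cdot,y))$ and $\mathrm{ch}(y',P_e(\cdot,y'))$. Lemma 6(b) gives $x$ such that $xy$ and $xy'$ are distinct solutions of $P_e$.

- If $i\ne i'$ and $j\ne j'$, then (1) and (2) both hold. Lemma 6(a), applied to the middle fields, shows that $y$ is a solution of $P_d(x,\cdot)$ and $y'$ is a solution of $P_d(x',\cdot)$. This does not require $d=e$. Then $xy$ and $x'y'$ are distinct solutions of $P_d$.

Each case contradicts our assumption, so $G$ is unambiguous.

**Hard strings.** Given a name $d$, write the $2^h$ items $\lambda(d,x)$ in order, following each one except the last by its bridge. Then write $\S$, and do the same with the items $\rho(d,y)$. This takes time $2^h|d|^{O(1)}$, and we call the result $w_d$.

By Lemma 3(b), all indices of both lists are selectable. If $d\in L(H)$, then Lemma 6(a) shows that $(\lambda(d,x),\rho(d,y))\in M$ exactly when $xy$ is a solution of $P_d$. So $w_d\in L(G)$ if and only if $P_d$ has a solution.

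Finally, we replace the terminals by distinct binary strings of equal length, which preserves the number of parse trees. We have proved:

**Theorem 7.** *Fix a family $(P_d)$. Given an unambiguous CFG $H$ over $\{0,1\}$, we can build in time $O(|H|)$ a CFG $G$ over $\{0,1\}$ such that:*

*(a) Given a name $d\in L(H)$ whose program has $m$ variables, we can compute in time $2^{m/2}|d|^{O(1)}$ a string $w_d$ that belongs to $L(G)$ if and only if $P_d$ has a solution.*

*(b) If $P_d$ has at most one solution for every name $d\in L(H)$, then $G$ is unambiguous.*

## 6 Lower Bounds

We now apply Theorem 7 in two ways. For combined complexity, we use the universal family and allow a single name. For data complexity, we use a unique family and allow all names.

**Combined complexity.** We use the isolation lemma of Valiant and Vazirani [17] in the following form. Let $S\subseteq\{0,1\}^m$ be nonempty, choose $k$ uniformly in $\{2,\dots,m+1\}$, and choose $k$ independent uniform affine equations over $\mathbb F_2$. Then exactly one element of $S$ satisfies these equations with probability $\Omega(1/m)$.

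**Theorem 8.** *Under Hypothesis A, there are no constants $c$ and $\varepsilon>0$ such that membership in an unambiguous CFG $G$ can be decided in time $O(|G|^cn^{2-\varepsilon})$.*

*Proof.* Suppose that such an algorithm exists, with $\varepsilon\le1$. Given a program $P$ on $m$ variables, add random equations to it as above. Each equation takes $O(m)$ nodes. Let $d$ encode the resulting program, and let $H$ have a single rule, which derives $d$. Build $G$ and $w_d$ by Theorem 7 for the universal family. Run the algorithm on them, stopping it if it exceeds its time bound. This trial takes time $2^{(1-\varepsilon/2)m}|d|^{O(1)}$.

Make $O(m)$ independent trials, and accept if one of them accepts. By majority votes, we may assume that, with high probability, all trials with an unambiguous grammar are answered correctly.

If $P$ has no solution, then all the grammars are unambiguous and all trials reject. Otherwise, with probability at least $9/10$, some trial has exactly one solution. Its grammar is unambiguous, so it accepts. Thus, the universal family has exponent at most $1-\varepsilon/2$. ∎

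The grammars in this proof are small. If $P$ has size polynomial in $m$, then $|G|$ is polylogarithmic in $n$.

**Data complexity.** For a unique family, one grammar handles all instances, and the reduction is deterministic.

**Theorem 9.** *For every unique family of exponent $\gamma$, there is an unambiguous CFG over $\{0,1\}$ whose language cannot be recognized in time $O(n^\alpha)$ for any $\alpha$ with $1\le\alpha<2\gamma$. In particular, under Hypothesis B, for every $\varepsilon>0$ some unambiguous context-free language cannot be recognized in time $O(n^{2-\varepsilon})$.*

*Proof.* Apply Theorem 7 with $L(H)=\{0,1\}^*$. The grammar is unambiguous by (b). By (a), a recognizer running in time $O(n^\alpha)$ decides whether $P_d$ has a solution in time $2^{\alpha m/2}|d|^{O(1)}$. Hence $\gamma\le\alpha/2$. ∎

A unique family of exponent 1 gives one grammar for all $\varepsilon$. To rule out linear-time parsing, any exponent above $1/2$ is enough.

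**Unique witnesses.** We do not derive Hypothesis B from Hypothesis A. Note, however, that the members of a fixed unambiguous language have unique witnesses, namely their parse trees. So any lower bound in data complexity is a lower bound for a problem whose witnesses are unique on all instances. Deriving one from general satisfiability would be a fine-grained analogue of proving that $\mathrm P\ne\mathrm{NP}$ implies $\mathrm P\ne\mathrm{UP}$. That implication is open, and fails relative to an oracle [14].

The natural source of unique families is the inversion of injective functions.

**Corollary 10.** *Let $\Phi$ be computable in space $o(m)$ on inputs of length $m$, and injective on $\{0,1\}^m$ for all large $m$. There is an unambiguous CFG $G$ with the following property. If $L(G)$ can be recognized in time $O(n^\alpha)$ with $\alpha\ge1$, then for every $\eta>0$ we can recover any $z\in\{0,1\}^m$ from $m$ and $\Phi(z)$ in time $O(2^{(\alpha/2+\eta)m})$.*

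The space condition holds for all functions in logspace-uniform NC. It also holds for all functions computable in time $O(m^{2-\delta})$ on a multitape Turing machine, for some $\delta>0$. Indeed, time $t\geq m$ can be simulated in space $O(\sqrt{t\log t})$ [19], and we can apply this to each output bit.

For comparison, a random function from $m$ bits to $3m$ bits is almost surely injective for all large $m$, and inverting it takes $\Omega(2^m)$ queries. Cryptographic hash functions are designed to imitate such behavior. This is heuristic evidence for Hypothesis B.

The next example gives a specific grammar whose unambiguity needs no assumption.

**Example 11.** A name lists two primes $p,q$, two residues $g,y$ modulo $p$ with $g\ne1$ and $g^q=1$, and programs $C_1,\dots,C_k$ on $m$ variables with $2^{m+k}\le q$. Let $e(z)$ be the integer with binary expansion $zC_1(z)\cdots C_k(z)$. The program $P_d$ accepts $z$ if $g^{e(z)}\equiv y\pmod p$.

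Names can be recognized in polynomial time [3]. Once the powers $g^{2^i}\bmod p$ are computed, the test needs only logarithmic space, as do iterated multiplication and division [8]. So we can build $P_d$ in polynomial time. The family is unique, because $g$ has order $q$ and $e$ is injective with values below $q$. We know no exponent below 1 for this family, hence no recognizer in time $O(n^{2-\varepsilon})$ for its grammar.

**Prefixes.** Left-to-right parsers such as Earley's also determine which prefixes of the input are in the language. For this task, a much simpler argument gives a fixed grammar under Hypothesis A alone.

**Proposition 12.** *There is an unambiguous CFG such that, under Hypothesis A, for no $\varepsilon>0$ can we determine in time $O(n^{2-\varepsilon})$ which prefixes of a given string it derives.*

## 7 Application: Annotated Grammars

We now return to the question of [4]. An *annotated grammar* $\mathcal G$ is a CFG whose terminals are letters that may carry an annotation. Its *outputs* on a string $w$ are the ways to annotate $w$ so that $\mathcal G$ derives the result. It is *rigid* if, for each $w$, all leftmost derivations of annotations of $w$ have the same pattern of terminals and nonterminals at every step.

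For rigid unambiguous grammars, the algorithm of [4] enumerates the outputs with output-linear delay after $O(|\mathcal G|\,n^2)$ preprocessing. This exponent cannot be improved, even if we allow a much larger delay.

**Corollary 13.** *Let $\varepsilon>0$. Under Hypothesis A, the outputs of rigid unambiguous annotated grammars cannot be enumerated with preprocessing and delay $|\mathcal G|^{O(1)}n^{2-\varepsilon}$. Under Hypothesis B, preprocessing and delay $O(n^{2-\varepsilon})$ are impossible for some fixed grammar of this class.*

*Proof.* As observed in [4], an unambiguous CFG is a rigid unambiguous annotated grammar with no annotations. It has an output on $w$ exactly when it derives $w$. We learn whether this is the case after the preprocessing and one delay, so Theorems 8 and 9 apply. ∎

## 8 Conclusions and Future Work

We have shown that unambiguous grammars can express a search over $n^{2-o(1)}$ candidates, provided that the solution is unique. This gives conditional lower bounds matching the exponent of the classical parsers, and of the preprocessing for rigid annotated grammars.

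Two questions remain. The first is whether the bound for fixed grammars can be based on a more established assumption than Hypothesis B. The second concerns unambiguous *linear* grammars. Our bridges are checked by side branches of the parse tree, which linear grammars do not have. It is still possible that all of them can be parsed in subquadratic time.

## References

[1] A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.*, 2018.

[2] A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends. *STOC*, 2016.

[3] M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. *Ann. of Math.*, 2004.

[4] A. Amarilli, L. Jachiet, M. Muñoz, C. Riveros. Efficient enumeration algorithms for annotated grammars. arXiv:2201.00549; conference version in *PODS*, 2022.

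[5] N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.

[6] J. Earley. An efficient context-free parsing algorithm. *Commun. ACM*, 1970.

[7] J. Hartmanis. Context-free languages and Turing machine computations. *Proc. Sympos. Appl. Math.* 19, 1967.

[8] W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. Syst. Sci.*, 2002.

[9] K. Inaba. Average-case parsing of unambiguous context-free grammars. arXiv:2611.38865, 2026.

[10] T. Kasami, K. Torii. A syntax-analysis procedure for unambiguous context-free grammars. *J. ACM*, 1969.

[11] D. E. Knuth. On the translation of languages from left to right. *Inf. Control*, 1965.

[12] L. Lee. Fast context-free grammar parsing requires fast Boolean matrix multiplication. *J. ACM*, 2002.

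[13] L. Peterfreund. Grammars for document spanners. *ICDT*, 2021.

[14] C. Rackoff. Relativized questions involving probabilistic algorithms. *J. ACM*, 1982.

[15] W. L. Ruzzo. On the complexity of general context-free language parsing and recognition. *ICALP*, 1979.

[16] L. G. Valiant. General context-free recognition in less than cubic time. *J. Comput. Syst. Sci.*, 1975.

[17] L. G. Valiant, V. V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.*, 1986.

[18] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci.*, 2005.

[19] R. Williams. Simulating time with square-root space. *STOC*, 2025.

## A Proofs of Section 2

### A.1 Proof of Lemma 1

For reversal, reverse all right-hand sides. For union, concatenation and star, add a new start symbol with the rules $S\to S_1\mid S_2$, or $S\to S_1S_2$, or $S\to S_1S\mid\epsilon$. For substitution, replace $\diamond$ by the start symbol of the second grammar. For $\mathrm{nest}(R)$, replace $\diamond$ by a new nonterminal $Z$ with the rules $Z\to\diamond$ and $Z\to/S/$, where $S$ is the start symbol for $R$.

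In each case, a parse tree consists of a decomposition into strings of the operands, together with a parse tree for each of these strings. The latter trees are unique. For $\mathrm{nest}(R)$, the slashes determine the decomposition. ∎

### A.2 Proof of Proposition 2

By repeating vectors, assume that $N$ is a power of two. Use $m=k\log_2N$ variables to hold one index per list. For a given list and coordinate, a decision tree with $O(N)$ nodes reads the index and finds that coordinate of the chosen vector. Chaining $kD$ such trees gives a program with $O(kDN)$ nodes, which checks that each coordinate is zero in some chosen vector.

If Hypothesis A fails, we can thus solve $k$-OV in time $O(N^{(1-\delta)k+c}D^c)$, where $\delta>0$ and $c$ do not depend on $k$. This refutes the conjecture for $k>c/\delta$. ∎

## B Proofs of Section 3

### B.1 Proof of Lemma 3

**The machine.** Take a deterministic polynomial-time Turing machine for $f$ with a single one-way infinite tape. Let $K$ be its set of states. Its tape alphabet $\Lambda$ contains a blank $\square$ and a fresh copy $\bar a$ of each $a\in\Gamma$.

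The machine starts on the first cell in state $s_0$, with $\bar p$ on the tape. It moves its head at every step and never falls off the tape. It reaches the halting state $s_1$ if and only if $f(p)$ is defined. At that point, its head is on the first cell and the tape holds $\overline{f(p)}$ followed by blanks. As the head returns to its initial position, such a run has an even number of steps.

A *configuration* is a string of $\Lambda^*K\Lambda^*$, with the state written just before the scanned cell. The transitions are rewriting rules $\sigma\to\tau$, of the form $sa\to bs'$ for a right move and $esa\to s'eb$ for a left move, where $a,b,e\in\Lambda$. We write $c\vdash c'$ if one rule rewrites the configuration $c$ to $c'$. At most one rule applies to $c$, in at most one place.

**The languages.** Let $\Delta=\Lambda\cup K\cup\{\#\}$. With $p,q\in\Gamma^+$ and $k\ge0$, define
$$\begin{aligned}\mathrm{In}&=\{p\,(s_0\bar p\,\square^k)^{\mathrm r}\},&\mathrm{Even}&=\{c\,\#\,c'^{\,\mathrm r}\mid c\vdash c'\},\\ \mathrm{Out}&=\{(s_1\bar q\,\square^k)^{\mathrm r}\,\#\,q\},&\mathrm{Odd}&=\{c^{\mathrm r}\,\#\,c'\mid c\vdash c'\}.\end{aligned}$$

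These four languages are unambiguous. With $a$ ranging over $\Gamma$ and $E\to\square E\mid\epsilon$, the first two have the grammars
$$\mathrm{In}\to As_0,\quad A\to aA\bar a\mid aE\bar a,\qquad\quad \mathrm{Out}\to EA',\quad A'\to\bar aA'a\mid\bar a\,s_1\#\,a.$$
With $e$ ranging over $\Lambda$ and $\sigma\to\tau$ over the rewriting rules, $\mathrm{Even}$ is generated from $X$ by
$$X\to eXe\mid\sigma Y\tau^{\mathrm r},\qquad Y\to eYe\mid\#.$$
This grammar is unambiguous because $c$ determines the rewriting rule and its position. For $\mathrm{Odd}$, replace $\sigma Y\tau^{\mathrm r}$ by $\sigma^{\mathrm r}Y\tau$.

We now let
$$F=\mathrm{In}\,\#\,(\mathrm{Even}\,\#)^*,\qquad B=(\mathrm{Odd}\,\#)^*\,\mathrm{Out}.$$
The letters $\#$ determine the factorizations, so both languages are unambiguous by Lemma 1.

**Correctness.** For (a), as $pz\in F$, we can write
$$z=c_1^{\mathrm r}\,\#\,c_2\,\#\,c_3^{\mathrm r}\,\#\cdots\#\,c_{2t+1}^{\mathrm r}\,\#,$$
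where $c_1\in s_0\bar p\,\square^*$ and $c_{2i}\vdash c_{2i+1}$ for $1\le i\le t$. As $zq\in B$, we also have $c_{2i-1}\vdash c_{2i}$ for $1\le i\le t$, and $c_{2t+1}\in s_1\bar q\,\square^*$. These configurations form a run from input $p$ to output $q$, so $f(p)=q$.

For (b), let $2t$ be the length of the run on $p$. Start from $c_1=s_0\bar p\,\square^{2t}$, which leaves enough room for the head, and write the successive configurations in the format above. This takes polynomial time. ∎

## C Proofs of Section 4

### C.1 Proof of Lemma 5

**The encoding.** Let $\Pi$ consist of the brackets $\mathtt[$ and $\mathtt]$ and the letters $\mathtt o,\mathtt?,\mathtt a,\mathtt b,\mathtt!$. Let $Q$ have $h$ variables. The string $\mathrm{code}(Q)$ has one *instruction* per node, in order. An accepting node is written $\mathtt{[!]}$, and a rejecting node is written $\mathtt{[\,]}$. If node $i$ is the query $(k,e_0,e_1)$, it is written
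$$\mathtt[\ \mathtt o^{k-1}\,\mathtt?\,\mathtt o^{h-k}\ \mathtt a^{e_0-i-1}\ \mathtt b^{e_1-i-1}\ \mathtt].$$
We call $\mathtt o^{k-1}\mathtt?\mathtt o^{h-k}$ its *mask*. The letters $\mathtt a$ and $\mathtt b$ count the instructions to skip after reading 0 and 1, respectively.

**The grammar.** Let $I$ be the regular language $\mathtt[\,\{\mathtt o,\mathtt?,\mathtt a,\mathtt b,\mathtt!\}^*\,\mathtt]$. Below, regular expressions stand for unambiguous right-linear grammars, and $c,c'$ range over $\{0,1\}$. We generate $\mathrm{Eval}$ from $X$ by
$$\begin{aligned}X&\to\mathtt[\,R\,\mathtt;\ \ \mid\ \ \mathtt{[!]}\,I^*\diamond(\{0,1\}^+\mathtt;)^*\\ R&\to\mathtt o\,R\,c\ \ \mid\ \ \mathtt?\,R_c\,c\\ R_c&\to\mathtt o\,R_c\,c'\ \ \mid\ \ J_c\,X\\ J_0&\to\mathtt a\,J_0\,I\ \ \mid\ \ \mathtt b^*\,\mathtt]\\ J_1&\to\mathtt a^*J',\qquad J'\to\mathtt b\,J'\,I\ \ \mid\ \ \mathtt].\end{aligned}$$

The nonterminal $J_c$ derives, unambiguously, the strings of the form $\mathtt a^{n_0}\mathtt b^{n_1}\mathtt]$ followed by exactly $n_c$ members of $I$. This language is prefix-free, so the split in $J_cX$ is unique. For $X$, $R$ and $R_c$, the first two letters and the last letter of the derived string determine the first rule. Hence the grammar is unambiguous.

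**Correctness.** Let $\kappa_i$ be the suffix of $\mathrm{code}(Q)$ that starts at instruction $i$. Fix $y\in\{0,1\}^+$, and let $W(i,r)=\kappa_i\diamond(y^{\mathrm r}\mathtt;)^r$ for $r\ge0$. If node $i$ is accepting, then $X$ derives $W(i,r)$. If it is rejecting, then $X$ does not.

Suppose that node $i$ is the query $(k,e_0,e_1)$. A derivation of $W(i,r)$ first consumes the opening bracket and the last semicolon, which requires $r\ge1$. It then consumes the $h$ letters of the mask on the left, together with $h$ bits on the right. Every string derived from $X$ ends with a semicolon or with $\diamond$, so these bits must be the entire last copy of $y^{\mathrm r}$. Thus $|y|=h$, and the bit paired with $\mathtt?$ is $c=y_k$. Then $J_c$ consumes the rest of instruction $i$ and the next $e_c-i-1$ instructions.

It follows that $X$ derives $W(i,r)$ if and only if $r\ge1$, $|y|=h$, and $X$ derives $W(e_{y_k},r-1)$. Node 1 is a query. By induction, $X$ derives $W(1,r)$ if and only if $|y|=h$ and $Q$ accepts $y$ after at most $r$ queries. A run visits each node at most once, which proves the lemma. ∎

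## D Proofs of Section 6

### D.1 Proof of Corollary 10

Fix a machine that computes $\Phi$ in space $o(m)$, with read-only input and write-only output. A name encodes a tuple $(1^m,y,\pi,1^\ell)$, where $\ell\geq 1$, $|\pi|\le m$, and $m$ is above a fixed threshold from which $\Phi$ is injective.

On input $z$, the program checks that $z$ starts with $\pi$. It then simulates the machine and compares the output with $y$, rejecting if more than $\log_2\ell$ work cells are used. A node of the simulation records the time step, the configuration, and the number of output letters matched. There are polynomially many configurations in $m$ and $\ell$, and a halting run repeats none of them. So we can build the program in polynomial time.

Every solution satisfies $\Phi(z)=y$, so this family is unique. Let $G$ be its grammar from Theorem 7, with all names allowed.

Fix $\theta>0$ and take $\ell=2^{\lceil\theta m\rceil}$. For large $m$, the space limit is never reached. Moreover, $|\Phi(z)|\le2^{o(m)}$, so the names that we use have length $O(2^{\theta m})$. The recognizer then decides whether $y$ has a preimage starting with $\pi$ in time $O(2^{(\alpha/2+c\theta)m})$, where $c$ does not depend on $\theta$. We find the preimage bit by bit with $m$ such queries, each repeated $O(\log m)$ times to reduce the error. Choosing $\theta<\eta/c$ gives the bound. ∎

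### D.2 Proof of Proposition 12

Consider the language
$$L=\{u\,\S\,\beta/v\mid(u,v)\in\mathrm{nest}(\mathrm{Eval}),\ \beta\in(\Gamma_1\cup\{/\})^*\}.$$
The number of slashes in $u$ determines where $v$ begins, so $L$ is unambiguous by Lemma 1.

Let $P$ be a program with $2h$ variables and $s$ nodes, normalized as in Section 5. Let $\bar P$ be obtained by exchanging its accepting and rejecting nodes. Put $N=2^h$, list $\{0,1\}^h$ as $x_0,\dots,x_{N-1}$, and let $t_r=\mathrm{tape}(x_{r\bmod N},s)$. We build the string
$$\mathrm{code}(\bar P(x_0,\cdot))\,/\cdots/\,\mathrm{code}(\bar P(x_{N-1},\cdot))\ \S\ /t_0/t_1/\cdots/t_{2N-1}.$$

Let $N\le r<2N$. By Lemma 5, the prefix ending with $t_r$ is in $L$ if and only if $P$ rejects $x_ix_{(r-i)\bmod N}$ for all $0\le i<N$. Every input of $P$ arises in this way for some $i$ and $r$. So $P$ has no solution exactly when all these $N$ prefixes are in $L$.

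The string has length $2^h(s+h)^{O(1)}$. An algorithm running in time $O(n^{2-\varepsilon})$ with $0<\varepsilon\le1$ would therefore give the universal family exponent at most $1-\varepsilon/2$, contradicting Hypothesis A. ∎
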